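# A short proof of the probabilistic Weyl law for quantized tori with random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoni recently proved a Weyl law for quantized complex symbols on the torus perturbed by a small random diagonal matrix. We give a short, self-contained proof of a slightly stronger theorem. The main observation is that the inverse $G$ of a complex symmetric matrix satisfies $G_{ij}^2=G_{ii}(G_{jj}-G^{(i)}_{jj})$, so randomness on the diagonal controls every entry of $G$. The rest uses Jensen's inequality and Green's formula.

## 1. Statement

### Setting

Let $n=N^d$, $\mathbb Z_N=\mathbb Z/N\mathbb Z$ and $\mathbb T^{2d}=\mathbb R^{2d}/\mathbb Z^{2d}$. Write $\mathrm e(t)=e^{2\pi it}$. For $k=(a,b)\in\mathbb Z^d\times\mathbb Z^d$, define a unitary operator on $\ell^2(\mathbb Z_N^d)\cong\mathbb C^n$ by
$$(W_ku)(j)=\mathrm e\big(a\cdot(j+b/2)/N\big)\,u(j+b).$$
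The Weyl quantization, with $h=1/(2\pi N)$, of a smooth function $f(\rho)=\sum_k\hat f(k)\,\mathrm e(k\cdot\rho)$ on $\mathbb T^{2d}$ is
$$f_N=\sum_k\hat f(k)W_k .$$
This is the quantization used in [3, 4, 12]; see the formula for its matrix elements in [12, §2].

We use three hypotheses.

**(P)** The symbol $p\in C^\infty(\mathbb T^{2d})$ may depend on $N$. It satisfies $p(x,\xi)=p(x,-\xi)$, and $N(p-p_0)$ is bounded in $C^\infty$ for a fixed smooth $p_0$.

**(Q)** The random vector $q\in\mathbb C^n$ has density proportional to $e^{\Phi}$ on the Euclidean ball $\{|q|<R\}$. Here $\Phi$ is real and $C^1$, with $|\nabla\Phi|\le\Lambda$. All of $\Phi,R,\Lambda$ may depend on $N$.

**(Γ)** The set $\Gamma\subset\mathbb C$ is fixed, bounded and open, with Lipschitz boundary. For some $\kappa\in(0,1]$, uniformly for $z$ near $\partial\Gamma$ and small $s>0$,
$$\operatorname{vol}\{\rho\in\mathbb T^{2d}:|p_0(\rho)-z|^2\le s\}=O(s^\kappa).$$

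Put $V_q=\operatorname{diag}(q)$. Let $\mu_N$ be the probability measure giving mass $1/n$ to each eigenvalue of $p_N+\delta V_q$, counted with algebraic multiplicity. Let $\mu=(p_0)_*(d\rho)$ and $\gamma_r=\partial\Gamma+D(0,r)$. As in [3], $N$ is large throughout.

### Previous results

For perturbations by full random matrices, Christiansen and Zworski [4] proved a Weyl law in expectation, and Vogel [12] proved one with high probability. Both build on Hager and Sjöstrand [8]. Oltman [10] extended the law to Kähler manifolds. Sjöstrand [11] treated random potentials on $\mathbb R^d$ under the symmetry in (P). For random potentials on the torus, the best known result is the following.

**Theorem A** (Bertoni [3, Theorem 2]). *Assume (P), (Q) and (Γ), with $\Gamma$ simply connected and $p$ having a full asymptotic expansion in $h$. Suppose that*
$$\Lambda=O(N^{M_\Phi}),\quad C_2N^{\frac{d-\kappa}2}\le R\le C_3N^d,\quad \delta=\frac{\tau_0}{C_1}N^{-2d},\quad e^{-N^{\kappa/2}}\le\tau_0\le\Big(\frac{C_\tau}N\Big)^{1/2},\tag{1}$$
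*with fixed positive constants, $C_1$ and $C_2$ being large. Put*
$$\varepsilon_0=N^{-d/2}+(N^{-d}\log N+N^{-\kappa})\big(\log(1/\tau_0)+\log^2N\big).$$
*Then for $0<r\ll1$ and $\tilde\epsilon\gg\varepsilon_0$,*
$$|\mu_N(\Gamma)-\mu(\Gamma)|\le O(1)\big(\mu(\gamma_r)+\tilde\epsilon/r\big)\tag{2}$$
*with probability at least $1-O(r^{-1})\,\varepsilon_0N^{M_\Phi+3d}\exp\big(-\tilde\epsilon/(C_1\varepsilon_0)\big)$.*

To my knowledge, the proof in [3] is the only one so far. It follows [11] and uses:

- Vogel's log-determinant estimate, which rests on a rescaled pseudodifferential functional calculus;
- Grushin problems;
- an iteration of $O(\log N)$ steps that constructs one potential lifting all the small singular values;
- a complex-analytic argument that passes from this potential to a typical one;
- Sjöstrand's theorem on counting zeros of holomorphic functions.

### What is new

We prove the following theorem without any of these five tools.

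**Theorem 1.** *Assume (P), (Q) and $0<\delta R\le 1/N$. Put*
$$B=2+8n^2(\Lambda+n/R)/\delta .$$

*(a) Let $\chi\in C_c^\infty(\mathbb C)$. For $N\ge N_0$ and $t>0$, with probability at least $1-Be^{-t}$,*
$$\Big|\int\chi\,d\mu_N-\int\chi\,d\mu\Big|\le C\,t\,N^{-1}\log N .$$

*(b) Assume also (Γ). For $N\ge N_0$, $0<r\le r_0$ and $t>0$, with probability at least $1-2Be^{-t}$,*
$$|\mu_N(\Gamma)-\mu(\Gamma)|\le\mu(\gamma_r)+C\,t\,r^{-1}N^{-\kappa}\log N .$$

*The positive constants $C,N_0,r_0$ depend only on the symbol and on $\chi$ in (a), and only on the symbol and the data in (Γ) in (b).*

Section 5 deduces Theorem A in its full range of parameters, with a better probability bound.

The main new step is Lemma 2, which replaces both the iteration and the passage to a typical potential. Lemma 5 replaces the functional calculus and the Grushin problems. The proofs use only linear algebra and calculus, and the citations in them are for credit only.

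## 2. The inverse of a symmetric matrix with random diagonal

Averaging a diagonal resolvent entry over one value of the potential goes back to Wegner [13]. Aizenman and Molchanov [1] bound off-diagonal entries for self-adjoint operators. Farrell and Vershynin [5] bound the inverse of a real symmetric matrix entry by entry when all its entries are random. Friedland and Giladi [6] use diagonal randomness to bound determinants from below. Here the matrix is complex symmetric and only its diagonal is random.

**Lemma 2.** *Let $q\in\mathbb C^n$ have a density. Suppose that for every $j$, and every complex measurable function $\zeta$ of the coordinates other than $q_j$,*
$$\mathbb E\,|q_j-\zeta|^{-1}\le K.\tag{3}$$
*Then for every complex matrix $S=S^{\mathsf T}$ and every $\delta>0$,*
$$\mathbb E\,\|(S+\delta V_q)^{-1}\|\le 2n^2K/\delta .$$

*Proof.* Let $A=S+\delta V_q$, and let $A^{(i)}$ be $A$ with row and column $i$ deleted. Each principal minor of $A$ is a nonzero polynomial in $q$, so almost surely none vanishes. Put $G=A^{-1}$ and $G^{(i)}=(A^{(i)})^{-1}$, keeping the original labels of the indices.

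The determinant of $A$ is affine in $q_j$, with slope $\delta\det A^{(j)}$. By Cramer's rule,
$$G_{jj}=\frac{\det A^{(j)}}{\det A}=\frac1{\delta(q_j-\zeta)},$$
where $\zeta$ does not depend on $q_j$. Hence $\mathbb E|G_{jj}|\le K/\delta$. In the same way, $\mathbb E|G^{(i)}_{jj}|\le K/\delta$ for $i\ne j$.

For $i\neq j$, the vector $G_{\cdot j}-G_{\cdot i}\,G_{ij}/G_{ii}$ has $i$-th coordinate zero. Its image under $A$ agrees with the $j$-th basis vector outside coordinate $i$. Deleting coordinate $i$ therefore gives column $j$ of $G^{(i)}$. This proves the standard identity
$$G^{(i)}_{jj}=G_{jj}-G_{ji}G_{ij}/G_{ii}.$$
Since $G$ is symmetric, it reads
$$G_{ij}^2=G_{ii}\big(G_{jj}-G^{(i)}_{jj}\big).$$
By the arithmetic–geometric mean inequality, $2|G_{ij}|\le|G_{ii}|+|G_{jj}|+|G^{(i)}_{jj}|$. So $\mathbb E|G_{ij}|\le2K/\delta$ for all $i,j$. Finally, $\|G\|\le\sum_{i,j}|G_{ij}|$. ∎

Symmetry cannot be dropped. If $S$ is a nilpotent Jordan block, a corner entry of $G$ has modulus $\prod_j|\delta q_j|^{-1}$.

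**Lemma 3.** *Under (Q), condition (3) holds with $K=2\Lambda+2n/R$.*

*Proof.* This is the integration by parts behind Hardy's inequality. Let $\Omega\subset\mathbb R^{2n}$ be the ball and $F$ the density. Then $|\nabla F|\le\Lambda F$, and $F$ extends to a Lipschitz function on $\overline\Omega$. The divergence theorem for the field $F(q)\,q$ gives
$$R\int_{\partial\Omega}F=\int_\Omega(2nF+q\cdot\nabla F)\le2n+R\Lambda .$$

Fix the coordinates $q'$ other than $q_j$. Then $\zeta$ is fixed and $q_j$ ranges over a disc $D$. For $\epsilon>0$, the planar field $X=(q_j-\zeta)(|q_j-\zeta|^2+\epsilon)^{-1/2}$ satisfies
$$|X|\le1,\qquad \operatorname{div}X\ge(|q_j-\zeta|^2+\epsilon)^{-1/2}.$$
Applying the divergence theorem to $FX$ and letting $\epsilon\downarrow0$, we obtain
$$\int_D\frac F{|q_j-\zeta|}\le\Lambda\int_DF+\int_{\partial D}F\,d\ell ,$$
where $d\ell$ is arc length. Now integrate over $q'$. The surface measure of $\partial\Omega$ is $(R/|q_j|)\,d\ell\,dq'\ge d\ell\,dq'$, so
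$$\mathbb E|q_j-\zeta|^{-1}\le\Lambda+\int_{\partial\Omega}F\le2\Lambda+2n/R.\qquad∎$$

## 3. A deterministic estimate for the determinant

For $k=(a,b)$ and $l=(a',b')$, the definition of $W_k$ gives
$$W_k^*=W_{-k},\qquad W_{(a,b)}^{\mathsf T}=W_{(a,-b)},\qquad W_kW_l=e^{i\pi(a'\cdot b-a\cdot b')/N}W_{k+l}.$$
Under (P) we have $\hat p(a,b)=\hat p(a,-b)$, so the second identity shows that $p_N^{\mathsf T}=p_N$. The third gives $\|W_kW_l-W_{k+l}\|\le\pi|k||l|/N$. Summing Fourier series, we get for smooth $u,v$
$$\|u_N\|=O(1),\qquad u_N^*=(\bar u)_N,\qquad u_Nv_N=(uv)_N+O(1/N).\tag{4}$$
Here and in the next lemma, matrix errors are in operator norm, and the bounds are uniform over bounded sets of symbols in $C^\infty$.

The next lemma is the usual construction of coherent states.

**Lemma 4.** *There are unit vectors $\psi_\rho\in\mathbb C^n$, piecewise constant in $\rho\in\mathbb T^{2d}$, such that $n\int\psi_\rho\psi_\rho^*\,d\rho=I$ and, for real smooth $f$,*
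$$\langle f_N\psi_\rho,\psi_\rho\rangle=f(\rho)+O(1/N),\qquad n\int f(\rho)\,\psi_\rho\psi_\rho^*\,d\rho=f_N+O(1/N).\tag{5}$$

*Proof.* For $j\in\mathbb Z_N^d$, let $|j|$ be the length of its shortest representative. Let $g(j)=\beta\,(1-|j|/\sqrt N)_+$, where $\beta>0$ is chosen so that $\|g\|=1$. The support of $g$ has $O(N^{d/2})$ points, and $\beta=O(N^{-d/4})$. Hence
$$\|g(\cdot+b)-g\|=O(|b|N^{-1/2}).$$
On the support of $g$, the phase factor in $W_k$ is $1+O(|k|^2N^{-1/2})$. Thus $\|W_kg-g\|=O(|k|^2N^{-1/2})$.

Since $g$ is real and even, the substitution $j\mapsto-j-b$ shows that
$$c_k:=\langle W_kg,g\rangle=\sum_j\mathrm e\big(a\cdot(j+b/2)/N\big)\,g(j+b)\,g(j)$$
is real. Therefore
$$1-c_k=\tfrac12\|W_kg-g\|^2=O(|k|^4/N).\tag{6}$$

Let $[\rho]=(y,\omega)/N$, with $y,\omega\in\mathbb Z_N^d$, be $\rho$ rounded down to the grid of mesh $1/N$. Put
$$\psi_\rho(j)=\mathrm e(\omega\cdot j/N)\,g(j-y).$$
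Then
$$\langle W_k\psi_\rho,\psi_\rho\rangle=c_k\,\mathrm e(k\cdot[\rho]),\qquad n\int\mathrm e(k\cdot[\rho])\,\psi_\rho\psi_\rho^*\,d\rho=c_kW_k.\tag{7}$$
The first identity follows by shifting $j$ by $y$. In the second, the $(j,j')$ entry of the left side is
$$\frac1n\sum_{y,\omega}\mathrm e\Big(\frac{a\cdot y+\omega\cdot(b+j-j')}N\Big)\,g(j-y)\,g(j'-y).$$
The sum over $\omega$ vanishes unless $j'=j+b$. In that case, summing over $j-y$ gives $\overline{c_k}\,\mathrm e(a\cdot(j+b/2)/N)$, as required.

The case $k=0$ of (7) gives $n\int\psi_\rho\psi_\rho^*\,d\rho=I$. Multiplying (7) by $\hat f(k)$, summing and using (6) gives (5) with $f([\rho])$ in place of $f(\rho)$. These two functions differ by $O(1/N)$. Since $\psi_\rho\psi_\rho^*\ge0$, the corresponding matrix integrals also differ by $O(1/N)$. ∎

We now compare the determinant with the symbol. The two applications of Jensen's inequality below are the argument of Berezin [2] and Lieb [9].

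**Lemma 5.** *Assume (P), and let $\mathcal K\subset\mathbb C$ be compact. There is a constant $C_0>0$ such that the following holds for large $N$, with*
$$\alpha=\frac{C_0}N,\qquad\eta(z)=\int\log\Big(1+\frac{3\alpha}{|p_0(\rho)-z|^2}\Big)d\rho .$$
*If $z\in\mathcal K$, $\|E\|\le1/N$ and $A=p_N+E-z$ is invertible, then*
$$\Big|\frac1n\log|\det A|-\int\log|p_0-z|\,d\rho\Big|\le2\eta(z)\log\big(2+2\|A^{-1}\|\big).$$

*Proof.* Put $f=|p_0-z|^2$. We may assume that $\eta=\eta(z)$ is finite, so that $\log f$ is integrable. By (P) and (4), $A^*A=f_N+O(1/N)$.

Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $A^*A$, with eigenvalues $\lambda_j>0$. Put $m_j(\rho)=|\langle\psi_\rho,v_j\rangle|^2$. Then
$$\sum_jm_j(\rho)=1,\qquad n\int m_j\,d\rho=1 .$$
If $C_0$ is large enough, the two estimates in (5) give
$$\sum_j\lambda_jm_j(\rho)\le f(\rho)+\alpha,\qquad n\int f\,m_j\,d\rho\le\lambda_j+\alpha .$$
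Let $L(s)=\frac1n\sum_j\log(\lambda_j+s)$. Jensen's inequality, first in $\rho$ and then in $j$, gives
$$\int\log f=\frac1n\sum_j\int nm_j\log f\le L(\alpha),$$
$$L(2\alpha)=\int\sum_jm_j\log(\lambda_j+2\alpha)\le\int\log(f+3\alpha).$$
Thus
$$\int\log f\ \le\ L(\alpha)\ \le\ L(2\alpha)\ \le\ \int\log f+\eta.\tag{8}$$

It remains to pass from $L(\alpha)$ to $L(0)=\frac2n\log|\det A|$. Take $N$ large enough that $\alpha\le1$, and put $x_j=\alpha/\lambda_j\le\|A^{-1}\|^2$. Since $y\le2\log(1+y)$ on $[0,1]$, (8) gives
$$\frac1n\sum_j\frac{x_j}{1+x_j}\le2\big(L(2\alpha)-L(\alpha)\big)\le2\eta .$$
The inequality $\log(1+x)\le x$ is equivalent to $\log(1+x)\le\frac x{1+x}\big(1+\log(1+x)\big)$. Hence
$$0\le L(\alpha)-L(0)=\frac1n\sum_j\log(1+x_j)\le2\eta\big(1+\log(1+\|A^{-1}\|^2)\big)\le4\eta\log\big(2+2\|A^{-1}\|\big).$$
By (8), $L(\alpha)-\int\log f$ is also nonnegative and at most the last expression. So $|L(0)-\int\log f|$ obeys the same bound. Divide by $2$. ∎

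## 4. Proof of Theorem 1

Fix a compact set $\mathcal K$ and take $\alpha,\eta$ from Lemma 5. By Tonelli's theorem,
$$\int_{\mathcal K}\eta(z)\,dz\le\int_{|w|\le C}\log\big(1+3\alpha/|w|^2\big)\,dw=O(N^{-1}\log N),\tag{9}$$
where $dz$ and $dw$ denote area. For nonzero $\chi\in C_c^\infty(\mathbb C)$ supported in $\mathcal K$, put
$$\sigma(\chi)=\frac1\pi\int|\Delta\chi(z)|\,\eta(z)\,dz\in(0,\infty).$$
We claim that
$$\mathbb P\Big(\Big|\int\chi\,d\mu_N-\int\chi\,d\mu\Big|>t\,\sigma(\chi)\Big)\le Be^{-t}.\tag{10}$$

Let $A_z=p_N+\delta V_q-z$. As in Girko's method [7], Green's formula $\chi(w)=\frac1{2\pi}\int\Delta\chi(z)\log|w-z|\,dz$ gives
$$\int\chi\,d\mu_N-\int\chi\,d\mu=\frac1{2\pi}\int\Delta\chi(z)\Big(\frac1n\log|\det A_z|-\int\log|p_0-z|\,d\rho\Big)dz .$$
For each $q$ in the ball, $\|\delta V_q\|\le\delta R\le1/N$, and $A_z$ is invertible for all but finitely many $z$. So Lemma 5 applies. Together with Jensen's inequality for the deterministic probability measure $d\nu=|\Delta\chi|\,\eta\,dz/(\pi\sigma(\chi))$, it gives
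$$\Big|\int\chi\,d\mu_N-\int\chi\,d\mu\Big|\le\sigma(\chi)\log Z,\qquad Z=\int\big(2+2\|A_z^{-1}\|\big)\,d\nu(z).$$
The matrix $p_N-z$ is symmetric, so $\mathbb EZ\le B$ by Lemmas 2 and 3. Markov's inequality now gives (10).

**Part (a).** Take $\mathcal K=\operatorname{supp}\chi$ and combine (9) with (10).

**Part (b).** Take $\mathcal K$ to be a closed disc containing $\Gamma+D(0,1)$. Choose $r_0\le1$ so that the volume bound in (Γ) holds for $z\in\gamma_{r_0}$. Since volumes are at most $1$, that bound extends to all $s>0$ with a larger constant. For $z\in\gamma_{r_0}$ we get
$$\begin{aligned}\eta(z)&=\int_0^\infty\frac{3\alpha\operatorname{vol}\{|p_0-z|^2\le s\}}{s(s+3\alpha)}\,ds\\ &\le C\int_0^\alpha s^{\kappa-1}ds+C\alpha\int_\alpha^1s^{\kappa-2}ds+3\alpha=O(N^{-\kappa}\log N).\end{aligned}\tag{11}$$

Let $\chi_-$ and $\chi_+$ be the convolutions of the indicator functions of $\Gamma\setminus\gamma_{r/2}$ and $\Gamma\cup\gamma_{r/2}$ with a standard mollifier of radius $r/3$. Then
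$$0\le\chi_-\le\mathbf 1_\Gamma\le\chi_+\le1,\qquad|\Delta\chi_\pm|\le Cr^{-2}.$$
Outside $\gamma_r$ we have $\chi_\pm=\mathbf 1_\Gamma$ and $\Delta\chi_\pm=0$. The area of $\gamma_r$ is $O(r)$, because $\partial\Gamma$ is covered by finitely many Lipschitz arcs. So (11) gives
$$\sigma(\chi_\pm)\le Cr^{-1}N^{-\kappa}\log N .$$
Apply (10) to $\chi_+$ and $\chi_-$; it holds trivially if $\chi_-=0$. With probability at least $1-2Be^{-t}$, both
$$\mu_N(\Gamma)\le\int\chi_+\,d\mu_N\le\mu(\Gamma)+\mu(\gamma_r)+t\,\sigma(\chi_+)$$
and
$$\mu_N(\Gamma)\ge\int\chi_-\,d\mu_N\ge\mu(\Gamma)-\mu(\gamma_r)-t\,\sigma(\chi_-)$$
hold. This proves (b). ∎

## 5. Deduction of Theorem A

**Corollary 6.** *Assume (P), (Q), (Γ) and (1), and put $\varepsilon_1=N^{-\kappa}\log(N/\tau_0)$. For large $N$, all $0<r\le r_0$ and all $\tilde\epsilon>0$, estimate (2) holds with probability at least $1-Ne^{-\tilde\epsilon/\varepsilon_1}$.*

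*Proof.* By (1), $\delta R=O(N^{-d-1/2})$ and $B=O(N^{M_\Phi+5d}/\tau_0)$. So for large $N$ we have $\delta R\le1/N$, $\tau_0\le1$ and
$$\log(2B)\le m\log(N/\tau_0),\qquad m=M_\Phi+5d+1 .$$
Let $s=\tilde\epsilon/\varepsilon_1$. If $s\le\log N$, the claimed probability is at most zero and there is nothing to prove. Otherwise apply Theorem 1(b) with $t=s+\log(2B)$. The failure probability is at most $e^{-s}$, and
$$t\,N^{-\kappa}\log N\le s\,N^{-\kappa}\log N+m\,\varepsilon_1\log N\le(1+m)\,s\,\varepsilon_1=(1+m)\,\tilde\epsilon .$$
This gives (2). ∎

For large $N$ we have $\varepsilon_1\le\varepsilon_0$. Since $\varepsilon_0\ge N^{-d/2}$ and $r\le1$, we also have $N\le r^{-1}\varepsilon_0N^{M_\Phi+3d}$. Hence, for $C_1\ge1$,
$$Ne^{-\tilde\epsilon/\varepsilon_1}\le r^{-1}\varepsilon_0N^{M_\Phi+3d}\exp\big(-\tilde\epsilon/(C_1\varepsilon_0)\big).$$
**This proves Theorem A.**

The other two main results of [3] also follow, in stronger form.

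*Convergence of the empirical measure.* Assume (P), (Q) and (1). Take $t=\log B+2\log N=O(N^{1/2})$ in Theorem 1(a). Apply the Borel–Cantelli lemma to a countable family of test functions $\chi$ that is dense in $C_0(\mathbb C)$. It follows that $\mu_N\to\mu$ weakly almost surely, for any coupling of the potentials for different $N$. Hypothesis (Γ) is not needed. Theorem 4 of [3] gives convergence in probability.

*The Scottish flag.* Let $d=1$ and $p=\cos2\pi x+i\cos2\pi\xi$, and let $\Gamma$ be a disc with closure in $(-1,1)^2$. Near $\overline\Gamma$ the measure $\mu$ has a bounded density, so $\kappa=1$ and $\mu(\gamma_r)=O(r)$. For the truncated Gaussian potential of [3, Theorem 1], $\delta R=O(N^{-3/2})$ and $B$ is polynomially bounded in $N$. Take $t=\log(2BN)$ and $r=N^{-1/2}\log N$ in Theorem 1(b). With probability at least $1-1/N$,
$$|\mu_N(\Gamma)-\mu(\Gamma)|=O(N^{-1/2}\log N).$$
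The rate stated in [3, Theorem 1] is $O(N^{-1/6})$. The new rate equals the one Vogel [12] obtains for a full Gaussian perturbation.
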